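\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand\theassumption{R}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Learnability of global cost functions in online load balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A global cost function evaluates the average loads that an online learner places on several machines. It is learnable if the regret against the best static allocation can be made to vanish. We determine the learnable costs among all continuous functions that increase strictly along rays, without assuming convexity, smoothness or coordinatewise monotonicity. Such a cost is learnable if and only if it has the same optimal static allocations as some monotone norm. Otherwise the regret stays bounded away from zero, even for a randomized learner who sees each loss vector before acting. An increasing cost is learnable on every bounded range of losses if and only if it is a strictly increasing transform of a monotone norm. It follows that several standard convex costs, including the softmax and the queueing delay, are not learnable. On a fixed range, we find a learnable cost that is not quasi-convex and cannot be handled by approaching a convex set.
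\end{abstract}

\noindent\rule{\textwidth}{0.5pt}

\section{Introduction}

Prediction with expert advice (\cite{H57,CL06}) and approachability (\cite{B56}) are two basic models of sequential decisions in an arbitrary environment. In the first model, losses are simply added up. In load balancing and scheduling it also matters how they are spread over the machines, and \cite{EKMM09} introduced \emph{global cost functions} for this purpose.

In their model, a learner splits a job among $d$ machines in each round, and then observes the time that each machine would have needed for the whole job. At the end, a function $C$ is applied to the vector of average machine loads. The result is compared with the benchmark $C^*$, the cost of the best static split in hindsight. Taking the sum of the loads recovers the expert problem, and taking their maximum gives the makespan. We call $C$ \emph{learnable} if the regret can be made to vanish uniformly over all loss sequences.

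\cite{EKMM09} proved that the regret vanishes when $C$ is convex and $C^*$ is concave, which covers the $\ell_p$ norms. They also showed that it does not vanish for concave costs such as the $\ell_p$ quasi-norms with $p<1$. Later work has followed two lines. \cite{RST11}, \cite{LHT21} and \cite{K21} refined the guarantees for norms, and \cite{EMM10} did so in a stochastic environment. For more general costs, \cite{AFFT14}, \cite{MPS14} and \cite{BS15} replaced $C^*$ by other benchmarks that can be attained. These results leave open for which costs the original benchmark is attainable. To our knowledge, no necessary and sufficient condition has been given, even for convex costs. The theory of non-convex target sets (\cite{V92,S02}) does not supply one directly, since it reduces the question to solving a differential game or to finding a suitable subset of the target.

This paper answers the question for all continuous costs that increase strictly along rays. The criterion involves only the static problem. A cost is learnable exactly when its set of optimal static allocations is convex and does not change when all losses are scaled by a common factor. Equivalently, its optimal allocations are those of a monotone norm.

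Both directions need an argument beyond convex approachability. For necessity, we construct small perturbations of a constant loss vector which never raise the benchmark, but which charge the learner for drifting away from an allocation prescribed by the environment. For sufficiency, we show that a learner who sees the current losses can keep its total load exactly optimal for some loss vector below the true total. The set of such loads need not be convex. We then remove the advance information with the tracking scheme of \cite{BS15}.

Section \ref{sec:2} sets up the model. Section \ref{sec:3} treats increasing costs. Those that are learnable on every range of losses are the transforms of monotone norms (Theorem \ref{th:1}), and this settles the class of rank-dependent costs (Proposition \ref{pr:rank}). Section \ref{sec:4} constructs the strategies and states the general characterization (Theorem \ref{th:2}). It also shows that a symmetric cost with a nonzero gradient at the origin is learnable only if it reduces to the expert problem (Corollary \ref{co:smooth}). The necessity proofs are in Section \ref{sec:5}. Section \ref{sec:6} gives a learnable cost for which no convex subset of the target is approachable, and Section \ref{sec:7} contains concluding remarks.

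\section{Preliminaries}\label{sec:2}

\subsection{Regret and learnability}

Fix $d\ge2$. Let $\Delta$ be the probability simplex in $\R^d$, with vertices $e_1,\dots,e_d$, and let $\one=(1,\dots,1)$. Inequalities, quotients and absolute values of vectors are coordinatewise, and $\odot$ is the coordinatewise product. The word ``increasing'' is meant in the weak sense. A norm $N$ on $\R^d$ is \emph{monotone} if $|x|\le|y|$ implies $N(x)\le N(y)$.

Let $C:[0,1]^d\to\R$ be continuous. For $L\in[0,1]^d$, the \emph{benchmark} and the set of \emph{optimal allocations} are
$$
C^*(L)=\min_{a\in\Delta}C(a\odot L)\qquad\mbox{and}\qquad A_C(L)=\argmin_{a\in\Delta}C(a\odot L).
$$
We use the same notation for functions on $\R_+^d$. In particular, for a norm $N$, the symbol $N^*$ denotes its benchmark and not its dual norm.

In round $t$, the learner chooses $\alpha_t\in\Delta$ and then observes a loss vector $\ell_t\in[0,1]^d$. The \emph{regret} after $T$ rounds is
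$$
R_T=C\left(\frac1T\sum_{t=1}^T\alpha_t\odot\ell_t\right)-C^*\left(\frac1T\sum_{t=1}^T\ell_t\right).
$$
A deterministic strategy chooses $\alpha_t$ as a function of $\ell_1,\dots,\ell_{t-1}$. A strategy \emph{with lookahead} may also use $\ell_t$. A randomized strategy is a random choice of a deterministic one. Define
$$
V_T=\inf\ \sup_{\ell_1,\dots,\ell_T}\E[\max\{R_T,0\}],
$$
where the infimum is over all randomized strategies, which may depend on $T$, and the supremum is over fixed loss sequences. Let $V_T^{\rm la}\le V_T$ be the same quantity for strategies with lookahead. The cost $C$ is \emph{learnable} if $V_T\to0$. Since $R_T$ is bounded, this means that for every $\epsilon>0$, the probability of $R_T>\epsilon$ can be made to vanish uniformly over loss sequences.

A cost defined on $\R_+^d$ is called learnable if its restriction to $[0,1]^d$ is. It is \emph{learnable on every range} if $x\mapsto C(Mx)$ is learnable for every $M>0$, which corresponds to losses in $[0,M]^d$.

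\subsection{Global cost functions}

Our only assumption is that scaling down all loads lowers the cost.

\begin{assumption}\label{as:R}
The function $C$ is continuous, and $C(sx)<C(x)$ for all $x\ne0$ in its domain and all $s\in[0,1)$.
\end{assumption}

The assumption holds for all norms, all $\ell_p$ quasi-norms, and all sums $\sum_i f_i(x_i)$ of continuous strictly increasing functions. It also allows costs that are not increasing, such as the mean load plus any positive multiple of the standard deviation of the loads.

For $L\in(0,\infty)^d$, the vectors $a\odot L$ with $a\in\Delta$ are exactly the vectors $x\ge0$ with $\ip{1/L}{x}=1$. We call them \emph{feasible} for $L$, and \emph{$C$-optimal} for $L$ if $a\in A_C(L)$. For $c\ge C(0)$, put
$$
K_c=\{x\in[0,1]^d:C(x)\le c\}\qquad\mbox{and}\qquad h_c(p)=\max_{x\in K_c}\ip{p}{x},\quad p\in\R^d.
$$
Let $\omega(\epsilon)=\max\{|C(x)-C(y)|:x,y\in[0,1]^d,\ \|x-y\|_2\le\epsilon\}$ be the modulus of continuity of $C$. Since $\|a\odot(L-L')\|_2\le\|L-L'\|_2$ for $a\in\Delta$, we have $|C^*(L)-C^*(L')|\le\omega(\|L-L'\|_2)$.

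\begin{lemma}\label{lm:basic}
Suppose that Assumption \ref{as:R} holds. Let $L\in(0,1)^d$ and $c\ge C(0)$.
\begin{itemize}
\item[(i)] $C^*(L)\le c$ if and only if $h_c(1/L)\ge1$.
\item[(ii)] $C^*(L)=c$ if and only if $h_c(1/L)=1$. In this case, the maximizers of $\ip{1/L}{\cdot}$ over $K_c$ are the $C$-optimal vectors for $L$.
\item[(iii)] $C^*$ is increasing on $[0,1]^d$, and $t\mapsto C^*(t\one)$ is strictly increasing on $[0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
If $C^*(L)\le c$, then $K_c$ contains a feasible vector, so $h_c(1/L)\ge1$. Conversely, if $y\in K_c$ and $t=\ip{1/L}{y}\ge1$, then $y/t$ is feasible and $C(y/t)\le c$, with strict inequality if $t>1$. This proves (i), and it shows that $h_c(1/L)>1$ implies $C^*(L)<c$.

If $C^*(L)<c$, an optimal vector $x$ lies in $[0,1)^d$, and so $(1+\epsilon)x\in K_c$ for small $\epsilon>0$. Hence $h_c(1/L)>1$. This gives the equivalence in (ii). The maximizers are then the feasible vectors in $K_c$, which are the optimal ones.

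As $h_c$ is increasing, (i) shows that $C^*$ is increasing on $(0,1)^d$, and hence on $[0,1]^d$ by continuity. Finally, for $0\le s<t\le 1$ and $a\in A_C(t\one)$, we have $C^*(s\one)\le C(sa)<C(ta)=C^*(t\one)$.
\end{proof}

\section{Learnability of increasing costs}\label{sec:3}

Most costs used in load balancing are increasing and are defined for loads of any size. The answer is simplest for this class, so we state it first.

\subsection{Costs that are learnable on every range}

\begin{theorem}\label{th:1}
Suppose that $C:\R_+^d\to\R$ is increasing and satisfies Assumption \ref{as:R}. The following statements are equivalent.
\begin{itemize}
\item[(i)] $C$ is learnable on every range.
\item[(ii)] $C=\varphi\circ N$ for a monotone norm $N$ and a continuous strictly increasing $\varphi:\R_+\to\R$.
\item[(iii)] For some continuous strictly increasing function $\psi$ on the range of $C$, the function $\psi\circ C$ is convex and $(\psi\circ C)^*$ is concave.
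\end{itemize}
\end{theorem}

Theorem \ref{th:1} is deduced from the general characterization in Section \ref{sec:5}. Statement (iii) is the sufficient condition of \cite{EKMM09}, up to a change in the scale on which cost is measured. In the present setting that condition is therefore also necessary, and it admits nothing beyond transforms of norms.

For a positively homogeneous cost all ranges are equivalent, and the following corollary extends the known negative result for $\ell_p$ quasi-norms to every non-convex cost of this type.

\begin{corollary}
An increasing and positively homogeneous cost on $\R_+^d$ that satisfies Assumption \ref{as:R} is learnable if and only if it is convex.
\end{corollary}

\begin{proof}
If $C=\varphi\circ N$ is positively homogeneous, then $\varphi$ is linear and $C$ is convex. If $C$ is convex, then $x\mapsto C(|x|)$ is a monotone norm. Now apply Theorem \ref{th:1}.
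\end{proof}

\subsection{Rank-dependent costs}

Write $x_{[1]}\ge\dots\ge x_{[d]}$ for the ordered coordinates of $x$. A \emph{rank-dependent cost} has the form
\begin{equation}\label{eq:rank}
C(x)=\sum_{i=1}^d w_i\,v(x_{[i]}),\qquad x\in\R_+^d,
\end{equation}
where $w_1>0$, $w_2,\dots,w_d\ge0$, and $v$ is continuous and strictly increasing with $v(0)=0$. This form is familiar from \cite{W81} and \cite{Q82}. It includes the makespan, the sum of the $k$ largest loads, and the separable costs $\sum_i v(x_i)$.

\begin{proposition}\label{pr:rank}
The cost \eqref{eq:rank} is learnable on every range if and only if one of the following holds:
\begin{itemize}
\item[(a)] $w_2=\dots=w_d=0$;
\item[(b)] $w_1\ge\dots\ge w_d$ and $v(t)=\kappa t^\gamma$ for some $\kappa>0$ and $\gamma\ge1$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (a), $C$ is a transform of the maximum norm. In case (b), $C^{1/\gamma}$ is a maximum of weighted $\ell_\gamma$ seminorms, one for each permutation of the coordinates, and so it is the restriction of a monotone norm. Theorem \ref{th:1} gives sufficiency.

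Conversely, let $C=\varphi\circ N$ and $W=w_2+\dots+w_d>0$. We first show that $v$ is a power, by a classical argument for additive homothetic functions (\cite{B36}). Fix $\lambda>0$ and put $G(\xi)=v(\lambda v^{-1}(\xi))$ on the interval $I=v((0,\infty))$. The value $C(\lambda x)$ is determined by $C(x)$. Applying this to vectors of the form $(s,t,\dots,t)$ with $s>t>0$ shows that $w_1G(\xi)+WG(\zeta)$ depends only on $w_1\xi+W\zeta$ for $\xi>\zeta$ in $I$.

Given $\xi_0\in I$, choose $\zeta\in I$ with $\zeta<\xi_0$. For $\xi$ near $\xi_0$ and small $\epsilon$,
$$
w_1\big(G(\xi+\epsilon)-G(\xi)\big)=W\big(G(\zeta+w_1\epsilon/W)-G(\zeta)\big).
$$
The right side does not depend on $\xi$, so the continuous function $G$ is affine near $\xi_0$. Thus $G$ is affine on $I$, and it is linear because $G(0+)=0$. This gives $v(\lambda t)v(1)=v(\lambda)v(t)$ for all $\lambda,t>0$, and hence $v(t)=\kappa t^\gamma$ with $\kappa,\gamma>0$.

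Now $C^{1/\gamma}$ is positively homogeneous and has the level sets of $N$, so it is a multiple of $N$. For $k<d$, take $x$ in decreasing order with $x_k=x_{k+1}=1$ and all other coordinates different from $1$. Replacing this pair by $(1+\epsilon,1-\epsilon)$ or by $(1-\epsilon,1+\epsilon)$ gives two vectors of equal cost with midpoint $x$. By convexity of $N$,
$$
w_k+w_{k+1}\le w_k(1+\epsilon)^\gamma+w_{k+1}(1-\epsilon)^\gamma\qquad\mbox{for small }\epsilon>0.
$$
Hence $w_k\ge w_{k+1}$, and in particular $w_2>0$. Finally, $N(1,t,0,\dots,0)$ is a multiple of $(w_1+w_2t^\gamma)^{1/\gamma}$ for $t\in[0,1]$. A norm is Lipschitz, so $\gamma\ge1$.
\end{proof}

\section{General cost functions}\label{sec:4}

We now return to the original model, with losses in $[0,1]^d$, and we no longer assume that $C$ is increasing.

\subsection{Two strategies}

With lookahead, the natural rule is to choose $\alpha_t\in A_C(\ell_t)$ in each round. The average load is then a convex combination of optimal loads, which need not have a small cost if $C$ is not convex. The next lemma gives a different rule, under which the total load itself stays optimal. In exchange, the loss vector for which it is optimal may be smaller than the true one.

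\begin{lemma}\label{lm:step}
Let $N$ be a norm on $\R^d$ and $L,\delta\in(0,\infty)^d$, and let $x$ be $N$-optimal for $L$. There exist $b\in\Delta$ and $L'\in(0,\infty)^d$ with $L'\le L+\delta$ such that $x+b\odot\delta$ is $N$-optimal for $L'$.
\end{lemma}

\begin{proof}
By homogeneity, a feasible vector $x$ is $N$-optimal for $L$ if and only if
\begin{equation}\label{eq:opt}
N(x)\ip{1/L}{y}\le N(y)\qquad\mbox{for all }y\in\R_+^d.
\end{equation}
Let $B$ be the unit ball of the dual norm of $N$. On the compact convex set $\Delta\times B$, the correspondence
$$
(b,g)\ \longmapsto\ \argmin_{b'\in\Delta}\ip{g\odot(L+\delta)}{b'}\ \times\ \argmax_{g'\in B}\ip{g'}{x+b\odot\delta}
$$
has a closed graph and nonempty convex values. By Kakutani's theorem it has a fixed point $(b,g)$. Put
$$
x'=x+b\odot\delta,\qquad r=N(x),\qquad r'=N(x')>0,\qquad \mu=\min_i g_i(L_i+\delta_i).
$$
Then $\ip{g}{x'}=r'$, and $g_i=\mu/(L_i+\delta_i)$ whenever $b_i>0$. We claim that $\mu\ge r'$.

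Let $\theta_i=\delta_i/L_i$ and $\bar\theta=\sum_i b_i\theta_i>0$. Taking $y=x'$ in \eqref{eq:opt} gives $r(1+\bar\theta)\le r'$. Also, $\ip{g}{x}\le r$. Therefore
$$
0<r'\,\frac{\bar\theta}{1+\bar\theta}\le r'-r\le\ip{g}{x'-x}=\mu\sum_{i=1}^d b_i\frac{\theta_i}{1+\theta_i}.
$$
Thus $\mu>0$. By concavity of $\theta\mapsto\theta/(1+\theta)$, the last sum is at most $\bar\theta/(1+\bar\theta)$, and the claim follows.

Consequently $g_i\ge r'/(L_i+\delta_i)>0$ for every $i$, so $L'=r'/g$ is positive and $L'\le L+\delta$. We have $\ip{1/L'}{x'}=1$, and $r'\ip{1/L'}{y}=\ip{g}{y}\le N(y)$ for all $y$. By \eqref{eq:opt}, $x'$ is $N$-optimal for $L'$.
\end{proof}

\begin{proposition}\label{pr:look}
Suppose that Assumption \ref{as:R} holds, and that $A_N(L)\subseteq A_C(L)$ for some norm $N$ and all $L\in(0,1)^d$. Then there is a deterministic strategy with lookahead such that $R_T\le0$ for all $T$ and all loss sequences.
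\end{proposition}

\begin{proof}
We maintain the following property of the total load $X_t=\sum_{j\le t}\alpha_j\odot\ell_j$. Either $X_t=0$, or $X_t$ is $N$-optimal for some $L_t\in(0,\infty)^d$ with $L_t\le\sum_{j\le t}\ell_j$. There are three cases in round $t$.
\begin{itemize}
\item If the $i$th coordinate of $\ell_t$ is zero for some $i$, choose $\alpha_t=e_i$, which leaves the load unchanged.
\item If $\ell_t\in(0,1]^d$ and $X_{t-1}=0$, choose $\alpha_t\in A_N(\ell_t)$ and $L_t=\ell_t$.
\item Otherwise, apply Lemma \ref{lm:step} to $X_{t-1}$, $L_{t-1}$ and $\delta=\ell_t$, and choose $\alpha_t=b$ and $L_t=L'$.
\end{itemize}

If $X_T=0$, then $R_T\le0$ because $C$ is minimal at the origin. Otherwise $X_T/T=a\odot L$, where $L=L_T/T\in(0,1]^d$ and $a\in A_N(L)$. For $s\in(0,1)$ we have $a\in A_N(sL)\subseteq A_C(sL)$, and letting $s\uparrow1$ gives $a\in A_C(L)$. Hence $C(X_T/T)=C^*(L)\le C^*(\frac1T\sum_t\ell_t)$ by Lemma \ref{lm:basic} (iii).
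\end{proof}

To remove the lookahead, the learner runs this strategy on a simulated loss sequence and keeps the real play close to the simulation. The argument is that of \cite{BS15}, except that the response now depends on the history. It is also a form of the guide method of \cite{KS88} for differential games.

\begin{proposition}\label{pr:track}
Let $C$ be continuous. If a deterministic strategy with lookahead guarantees $R_T\le0$ for all $T$, then a deterministic strategy without lookahead guarantees
\begin{equation}\label{eq:rate}
R_T\le2\,\omega\left(\sqrt{(d+2)/T}\right)\qquad\mbox{for all $T$ and all loss sequences.}
\end{equation}
\end{proposition}

\begin{proof}
Put $\rho(\alpha,\ell)=(\alpha\odot\ell,\ell)\in\R^{2d}$ and $D_0=0$. In round $t$, the minimax theorem provides $\alpha_t\in\Delta$ and $\tilde\ell_t\in[0,1]^d$ such that
$$
\ip{D_{t-1}}{\rho(\alpha_t,\ell)}\le\ip{D_{t-1}}{\rho(\beta,\tilde\ell_t)}\qquad\mbox{for all }\ell\in[0,1]^d\mbox{ and }\beta\in\Delta.
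$$
Play $\alpha_t$, and let $\beta_t$ be the choice of the lookahead strategy on $\tilde\ell_1,\dots,\tilde\ell_t$. After observing $\ell_t$, set $D_t=D_{t-1}+\rho(\alpha_t,\ell_t)-\rho(\beta_t,\tilde\ell_t)$.

Then $\ip{D_{t-1}}{D_t-D_{t-1}}\le0$ and $\|D_t-D_{t-1}\|_2^2\le2+d$, so $\|D_T\|_2^2\le(d+2)T$. The real and simulated average loads are thus within distance $\sqrt{(d+2)/T}$, and so are the two average losses. Since the simulated regret is at most zero, \eqref{eq:rate} follows.
\end{proof}

\subsection{The main result and a corollary on smooth costs}

The condition of Proposition \ref{pr:look} turns out to be necessary.

\begin{theorem}\label{th:2}
Suppose that $C:[0,1]^d\to\R$ satisfies Assumption \ref{as:R}. The following statements are equivalent.
\begin{itemize}
\item[(i)] $C$ is learnable.
\item[(ii)] $\liminf_{T\to\infty}V_T^{\rm la}=0$.
\item[(iii)] $A_C(L)$ is convex and $A_C(sL)=A_C(L)$ for all $L\in(0,1)^d$ and $s\in(0,1]$.
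\item[(iv)] There is a monotone norm $N$ such that $A_C(L)=A_N(L)$ for all $L\in(0,1)^d$.
\item[(v)] A deterministic strategy with lookahead guarantees $R_T\le0$ for all $T$.
\item[(vi)] A deterministic strategy without lookahead guarantees \eqref{eq:rate}.
\end{itemize}
\end{theorem}

Theorem \ref{th:2} is a dichotomy. If (iv) holds, one deterministic strategy works for all horizons, and hence also against an adaptive environment. Its regret is $O(T^{-1/2})$ when $C$ is Lipschitz. If (iv) fails, the regret exceeds a positive constant for all large $T$, even if the learner randomizes, knows the horizon and has lookahead.

The scale invariance in (iii) is very restrictive for costs that are smooth at the origin.

\begin{corollary}\label{co:smooth}
Suppose that Assumption \ref{as:R} holds and that $C$ is differentiable at $0$, with gradient $w\in(0,\infty)^d$. If $C$ is learnable, then it is constant on $\{x\ge0:\ip{w}{x}=t\}$ for each $t\in(0,\min_iw_i]$. If $C$ is also symmetric, then it is learnable if and only if, on $\{x\ge0:\sum_ix_i\le1\}$, it is a function of $\sum_ix_i$.
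\end{corollary}

\begin{proof}
Let $C$ be learnable, $L\in(0,1)^d$ and $a\in A_C(L)$. By Theorem \ref{th:2} (iii), $C(sa\odot L)\le C(sb\odot L)$ for all $b\in\Delta$ and $s\in(0,1]$. Differentiating at $s=0$ shows that $a$ minimizes $\sum_ia_iw_iL_i$ over $\Delta$. Thus $A_C(L)=\{e_i\}$ whenever $w_iL_i<w_jL_j$ for all $j\ne i$.

Now take $L=t/w$ with $0<t<\min_iw_i$. Lowering one coordinate of $L$ slightly and passing to the limit shows that $A_C(L)$ contains every $e_i$. Being convex, it equals $\Delta$. This is the first assertion, with the endpoint $t=\min_iw_i$ following by continuity.

For symmetric $C$, the gradient $w$ is a multiple of $\one$, which gives the ``only if'' part. For the ``if'' part, the function of $\sum_ix_i$ is strictly increasing by Assumption \ref{as:R}, so $C$ has the optimal allocations of the $\ell_1$ norm.
\end{proof}

For example, none of the convex costs
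$$
\frac1\eta\log\sum_{i=1}^d \exp(\eta x_i)\quad(\eta>0),\qquad \sum_{i=1}^d\frac{x_i}{\kappa-x_i}\quad(\kappa>1),\qquad \sum_{i=1}^d(x_i+x_i^2)
$$
is learnable. The first is the softmax approximation of the makespan, and the second is the usual queueing delay. The third is the sum of two learnable costs.

\section{Proofs of Theorems \ref{th:1} and \ref{th:2}}\label{sec:5}

The necessity part of Theorem \ref{th:2} passes through the condition
\begin{equation}\label{eq:star}
\conv A_C(L)\subseteq A_C(sL)\qquad\mbox{for all }L\in(0,1)^d\mbox{ and }s\in(0,1].
\end{equation}
We first derive \eqref{eq:star} from vanishing regret, and then use it to construct the norm.

\subsection{Forcing a prescribed allocation}

The first lemma replaces a randomized learner with small regret by a deterministic learner with no regret in a finite game. This allows us to choose the losses adaptively.

\begin{lemma}\label{lm:finite}
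Let $C$ be continuous with $\liminf_TV_T^{\rm la}=0$. For every finite set $Z\subseteq[0,1]^d$ and every $n\ge1$, there are maps $\pi_j:Z^j\to\Delta$, $j=1,\dots,n$, such that
\begin{equation}\label{eq:finite}
C\left(\frac1n\sum_{j=1}^n\pi_j(z_1,\dots,z_j)\odot z_j\right)\le C^*\left(\frac1n\sum_{j=1}^nz_j\right)\qquad\mbox{for all }(z_1,\dots,z_n)\in Z^n.
\end{equation}
\end{lemma}

\begin{proof}
Let $T\ge n$ and $m=\lfloor T/n\rfloor$. Turn each element of $Z^n$ into a loss sequence of length $T$ by repeating each $z_j$ for a block of $m$ rounds and then appending zero vectors.

Take a randomized strategy with lookahead that attains $V_T^{\rm la}$ within $1/T$. The expected sum of $\max\{R_T,0\}$ over these $|Z|^n$ sequences is at most $\epsilon_T=|Z|^n(V_T^{\rm la}+1/T)$. Hence some realization of the strategy has $R_T\le\epsilon_T$ on all of them.

The average allocation of this realization in block $j$ depends only on $z_1,\dots,z_j$. Call it $\pi_j^T(z_1,\dots,z_j)$. These maps satisfy \eqref{eq:finite} with $1/n$ replaced by $m/T$ and with $\epsilon_T$ added on the right. Choose a sequence of horizons along which $\epsilon_T\to0$ and the finitely many values of the maps converge. The limits satisfy \eqref{eq:finite}.
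\end{proof}

\begin{lemma}\label{lm:force}
If Assumption \ref{as:R} holds and $\liminf_TV_T^{\rm la}=0$, then \eqref{eq:star} holds.
\end{lemma}

\begin{proof}
Fix $L\in(0,1)^d$ and $a\in\conv A_C(L)$, and put $c=C^*(L)$. We must show that $C(sa\odot L)\le C^*(sL)$. By continuity, we may assume that $s\in(0,1)$ is rational.

Let $n$ be a large integer such that $k=sn$ is an integer, and put $\eta=1/(2n^2)$. For $u\in\mathbb Z^d$ with $\|u\|_\infty\le n$, define
$$
z(u)=L\odot\big(\one+\eta(u-\ip{a}{u}\one)\big).
$$
Then $\|z(u)-L\|_\infty\le1/n$, so $z(u)\in(0,1)^d$ for large $n$. Moreover,
\begin{equation}\label{eq:charge}
\ip{1/L}{\beta\odot z(u)}=1+\eta\ip{\beta-a}{u}\qquad\mbox{for all }\beta\in\Delta.
\end{equation}
Apply Lemma \ref{lm:finite} to the set $Z$ consisting of $0$ and these vectors $z(u)$.

Split the indices into two stages, $J_1=\{1,\dots,k\}$ and $J_2=\{k+1,\dots,n\}$. We define $z_j$ and $\beta_j$ recursively. Let $S_j$ be the sum of $\beta_i-a$ over the indices $i<j$ that lie in the same stage as $j$. Choose $u_j\in\mathbb Z^d$ with $\|u_j-S_j\|_\infty\le1/2$, and note that $\|u_j\|_\infty\le n$. Put $z_j=z(u_j)$ and $\beta_j=\pi_j(z_1,\dots,z_j)$. Finally, write $\bar z=\frac1n\sum_jz_j$ and $\bar x=\frac1n\sum_j\beta_j\odot z_j$.

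\medskip\noindent\emph{Step 1: The perturbations do not raise the benchmark.} Taking $\beta=a$ in \eqref{eq:charge} and averaging gives $\sum_ia_i\bar z_i/L_i=1$. By Jensen's inequality,
$$
\ip{1/\bar z}{a\odot L}=\sum_{i=1}^da_i\frac{L_i}{\bar z_i}\ge1.
$$
Since $a\odot L\in\conv K_c$, we get $h_c(1/\bar z)\ge1$. Thus $C^*(\bar z)\le c$ by Lemma \ref{lm:basic} (i).

\medskip\noindent\emph{Step 2: The learner plays $a$ on average in each stage.} By \eqref{eq:finite} and Step 1, $\bar x\in K_c$. Lemma \ref{lm:basic} (ii) gives $\ip{1/L}{\bar x}\le1$, which by \eqref{eq:charge} means that
\begin{equation}\label{eq:neg}
\sum_{j=1}^n\ip{\beta_j-a}{u_j}\le0.
\end{equation}
Put $\sigma_r=\sum_{j\in J_r}(\beta_j-a)$ for $r=1,2$. Since $\|\beta_j-a\|_1\le2$ and $\|\beta_j-a\|_2^2\le2$,
$$
\|\sigma_r\|_2^2=\sum_{j\in J_r}\Big(2\ip{\beta_j-a}{S_j}+\|\beta_j-a\|_2^2\Big)\le2\sum_{j\in J_r}\ip{\beta_j-a}{u_j}+4|J_r|.
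$$
Adding the two stages and using \eqref{eq:neg}, we obtain $\|\sigma_1\|_2^2+\|\sigma_2\|_2^2\le4n$.

\medskip\noindent\emph{Step 3: The environment may stop after the first stage.} Apply \eqref{eq:finite} to the sequence $(z_1,\dots,z_k,0,\dots,0)$. The first $k$ allocations are still $\beta_1,\dots,\beta_k$, and so
$$
C\left(\frac1n\sum_{j=1}^k\beta_j\odot z_j\right)\le C^*\left(\frac1n\sum_{j=1}^kz_j\right).
$$
As $n\to\infty$, the vectors $z_j$ tend to $L$ uniformly in $j$. By Step 2, $\frac1n\sum_{j\le k}\beta_j=sa+\sigma_1/n\to sa$. In the limit, $C(sa\odot L)\le C^*(sL)$.
\end{proof}

\subsection{Constructing the norm}

We use two standard facts from \citet[Sections 23 and 25]{R70}. The subdifferential $\partial h_c(p)$ is the convex hull of the maximizers of $\ip{p}{\cdot}$ over $K_c$. A finite convex function on $\R^d$ is locally Lipschitz and is differentiable almost everywhere.

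\begin{lemma}\label{lm:norm}
Suppose that Assumption \ref{as:R} and \eqref{eq:star} hold. There is a monotone norm $N$ such that
\begin{equation}\label{eq:same}
A_C(L)=A_N(L)\quad\mbox{and}\quad C^*(L)=C^*(N^*(L)\one)\qquad\mbox{for all }L\in(0,1)^d,
\end{equation}
and
\begin{equation}\label{eq:dual}
N(x)=\sup_{L\in(0,\infty)^d}N^*(L)\ip{1/L}{|x|}\qquad\mbox{for all }x\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
Let $I=(C(0),C^*(\one))$. By Assumption \ref{as:R} and Lemma \ref{lm:basic} (iii), $C^*(L)\in I$ for all $L\in(0,1)^d$. For $c\in I$, the set $K_c$ contains all sufficiently small vectors of $\R_+^d$, so $h_c>0$ on $(0,\infty)^d$. Define
$$
P_c=\Big\{p\in(0,\infty)^d:h_c(p)<\min_ip_i\Big\}.
$$
This is an open convex cone. It contains $\one$, because $c=C^*(t\one)$ for some $t\in(0,1)$, and then $h_c(\one)=t$ by Lemma \ref{lm:basic} (ii). As $c\downarrow C(0)$, the compact sets $K_c$ decrease to $\{0\}$. Hence the cones $P_c$ increase to $(0,\infty)^d$.

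\medskip\noindent\emph{Step 1: The functions $h_c$ are proportional.} Let $p\in P_c$ and $L=h_c(p)/p$. Then $L\in(0,1)^d$ and $h_c(1/L)=1$. The set $A_C(L)$ is convex by \eqref{eq:star} with $s=1$, so Lemma \ref{lm:basic} (ii) yields
\begin{equation}\label{eq:sub}
\partial h_c(p)=\{h_c(p)\,a/p:a\in A_C(L)\}.
\end{equation}
Let $c'<c$ with $c'\in I$. Then $p\in P_{c'}$, and $h_{c'}(p)/p=sL$ for some $s\in(0,1]$. If $h_c$ and $h_{c'}$ are both differentiable at $p$, then $A_C(L)$ and $A_C(sL)$ are singletons, and they coincide by \eqref{eq:star}. Thus $\nabla\log h_c=\nabla\log h_{c'}$ almost everywhere on $P_c$. Both logarithms are locally Lipschitz and $P_c$ is connected, so $h_c/h_{c'}$ is constant on $P_c$.

We may therefore define a function $h$ on $(0,\infty)^d$ by
$$
h(p)=h_c(p)/h_c(\one)\qquad\mbox{for any $c\in I$ with $p\in P_c$.}
$$
It is positive and positively homogeneous. It is convex because any two points lie in a common $P_c$. Its subgradients are nonnegative by \eqref{eq:sub}. By homogeneity,
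\begin{equation}\label{eq:hom}
y\in\partial h(p)\quad\Longleftrightarrow\quad\ip{p}{y}=h(p)\ \mbox{ and }\ \ip{q}{y}\le h(q)\mbox{ for all }q\in(0,\infty)^d.
\end{equation}

\medskip\noindent\emph{Step 2: The function $h$ defines a norm.} Fix $c\in I$ and a coordinate $i$. The continuous function $t\mapsto h_c(\one+te_i)$ is below $1$ at $t=0$ and tends to infinity. So for some $t>0$, the vector $p=\one+te_i$ satisfies $h_c(\one)<h_c(p)<1$. Then $p\in P_c$ and $h(p)>h(\one)$. Any $y\in\partial h(p)$ satisfies $ty_i\ge h(p)-h(\one)>0$, and \eqref{eq:hom} gives $h(q)\ge y_iq_i$ for all $q\in(0,\infty)^d$. As this holds for each $i$, the supremum
$$
N(x)=\sup_{q\in(0,\infty)^d}\frac{\ip{q}{|x|}}{h(q)}
$$
is finite, and it defines a monotone norm.

\medskip\noindent\emph{Step 3: The optimal allocations agree.} Let $L\in(0,1)^d$, $c=C^*(L)$ and $p=1/L$. Then $h_c(p)=1$, so $p\in P_c$ and $h(p)=1/h_c(\one)$. By \eqref{eq:sub},
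$$
\partial h(p)=\{h(p)\,a\odot L:a\in A_C(L)\}.
$$
For every $a\in\Delta$, taking $q=p$ in the definition of $N$ gives $N(a\odot L)\ge1/h(p)$. By \eqref{eq:hom}, equality holds if and only if $h(p)\,a\odot L\in\partial h(p)$, that is, if and only if $a\in A_C(L)$. Therefore $A_N(L)=A_C(L)$ and $N^*(L)=1/h(1/L)$.

The last identity extends to $(0,\infty)^d$ by homogeneity, which gives \eqref{eq:dual}. Finally, $t=N^*(L)=h_c(\one)$ lies in $(0,1)$ and satisfies $h_c(\one/t)=1$. Hence $C^*(t\one)=c$ by Lemma \ref{lm:basic} (ii).
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{th:2}]
Propositions \ref{pr:look} and \ref{pr:track} give (iv) $\Rightarrow$ (v) $\Rightarrow$ (vi). The implications (vi) $\Rightarrow$ (i) $\Rightarrow$ (ii) follow from the definitions. By Lemmas \ref{lm:force} and \ref{lm:norm}, (ii) implies \eqref{eq:star}, and \eqref{eq:star} implies (iv). Finally, (iv) implies (iii) because a norm is convex and homogeneous, and (iii) implies \eqref{eq:star}.
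\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
(ii) $\Rightarrow$ (iii): Take $\psi=\varphi^{-1}$. The norm $N$ is convex, and the concavity of $N^*$ is known (see \cite{RST11,K21}). Indeed, on $(0,\infty)^d$ it is the infimum of the concave functions $L\mapsto(\sum_iy_i/L_i)^{-1}$ over $y\ge0$ with $N(y)=1$, and it is continuous on $\R_+^d$.

(iii) $\Rightarrow$ (i): On any range, let a learner with lookahead choose $\alpha_t\in A_C(\ell_t)$. Jensen's inequality, applied to $\psi\circ C$ and then to $(\psi\circ C)^*=\psi\circ C^*$, gives $R_T\le0$. Proposition \ref{pr:track} then applies.

(i) $\Rightarrow$ (ii): The function $\varphi(t)=C^*(t\one)$ is continuous and strictly increasing on $\R_+$. For $M\ge1$, apply Lemmas \ref{lm:force} and \ref{lm:norm} to $x\mapsto C(Mx)$. This gives a monotone norm $N_M$ satisfying \eqref{eq:dual}, such that $A_C=A_{N_M}$ and $C^*=\varphi\circ N_M^*$ on $(0,M)^d$. Hence $N_M^*=N_1^*$ on $(0,1)^d$, and on $(0,\infty)^d$ by homogeneity. By \eqref{eq:dual}, all $N_M$ equal one norm $N$. Thus
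$$
A_C=A_N\quad\mbox{and}\quad C^*=\varphi\circ N^*\qquad\mbox{on }(0,\infty)^d.
$$
Clearly $C(0)=\varphi(0)$. Fix $x\in\R_+^d\setminus\{0\}$. For any $L\in(0,\infty)^d$, the vector $x$ is feasible for $\ip{1/L}{x}L$, and so $C(x)\ge\varphi(N^*(L)\ip{1/L}{x})$. Taking the supremum and using \eqref{eq:dual}, we get $C(x)\ge\varphi(N(x))$.

For the reverse inequality we approximate $x$ by optimal vectors, as in the density theorem of \cite{ABB53}. For $k>0$, let $y$ maximize
$$
f(y)=-\sum_{i=1}^d\exp\big(k(x_i-y_i)\big)
$$
over the compact convex set $Y=\{y\ge0:N(y)\le N(x)\}$. Since $f(y)\ge f(x)=-d$, we have $y_i\ge x_i-(\log d)/k$ for all $i$. The gradient $p=\nabla f(y)$ lies in $(0,\infty)^d$, and $y$ maximizes $\ip{p}{\cdot}$ over $Y$. It follows that $y$ is $N$-optimal for $L=\ip{p}{y}/p$, because a feasible vector of smaller norm could be scaled up within $Y$. Therefore $C(y)=\varphi(N(y))\le\varphi(N(x))$. As $C$ is increasing and continuous, letting $k\to\infty$ gives $C(x)\le\varphi(N(x))$.
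\end{proof}

\section{A learnable cost beyond convex approachability}\label{sec:6}

Vanishing regret amounts to driving the average of $(\alpha_t\odot\ell_t,\ell_t)$ towards the target set
$$
S=\{(x,L)\in[0,1]^d\times[0,1]^d:C(x)\le C^*(L)\}.
$$
The approachability strategies of \cite{EKMM09}, \cite{BS15}, \cite{LHT21} and \cite{K21} all approach a closed convex set. If a closed set $S'$ is approachable, then constant loss sequences show that
\begin{equation}\label{eq:resp}
\mbox{for every }\ell\in[0,1]^d\mbox{ there is }a\in\Delta\mbox{ with }(a\odot\ell,\ell)\in S'.
\end{equation}
The next example shows that convex sets cannot account for all learnable costs. It also shows that Theorem \ref{th:1} fails on a single range.

\begin{proposition}\label{pr:example}
Let $d=2$ and $N(x)=\max\{3|x_1|+|x_2|,\,2|x_2|\}$, and define
$$
C(x)=N(x)+\min\{(3x_1+x_2-1)_+,\ (4x_1-1)_+\},\qquad x\in[0,1]^2.
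$$
Then $C$ is increasing and learnable. However, $C$ is not quasi-convex, and no closed convex subset of $S$ satisfies \eqref{eq:resp}.
\end{proposition}

\begin{proof}
The function $C$ is increasing and satisfies Assumption \ref{as:R}. For $L\in(0,1]^2$, the $N$-optimal vectors are as follows.
\begin{itemize}
\item If $3L_1<L_2$, the only one is $(L_1,0)$.
\item If $3L_1=L_2$, they all lie on the line $3x_1+x_2=L_2$.
\item If $3L_1>L_2$, the only one is $(t,3t)$, where $t=(1/L_1+3/L_2)^{-1}\le1/4$.
\end{itemize}
In each case the second term of $C$ vanishes at these vectors. Since $C\ge N$, we obtain $A_C=A_N$ and $C^*=N^*$ on $(0,1]^2$. By Theorem \ref{th:2}, $C$ is learnable.

We have $C(1/4,1/2)=C(3/8,0)=5/4$, while the midpoint has cost $C(5/16,1/4)=11/8$. So $C$ is not quasi-convex.

Suppose that $S'\subseteq S$ is closed and convex and satisfies \eqref{eq:resp}. The allocation in \eqref{eq:resp} must be optimal. Taking $\ell=(t,1)$ with $t\uparrow1/3$, and then $\ell=(1,1)$, shows that $S'$ contains
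$$
\big((1/3,0),(1/3,1)\big)\qquad\mbox{and}\qquad\big((1/4,3/4),(1,1)\big).
$$
Their midpoint $(x,L)$ has $x=(7/24,3/8)$ and $L=(2/3,1)$. But $C(x)=17/12>4/3=C^*(L)$, contradicting $S'\subseteq S$.
\end{proof}

\begin{remark}
When the losses are bounded, only part of each level set of $N$ consists of optimal loads. The strategy of Proposition \ref{pr:look} never leaves these parts, and so the cost can be raised elsewhere without affecting learnability. When all ranges are allowed, Theorem \ref{th:1} shows that an increasing cost has no such freedom.
\end{remark}

\section{Conclusion}\label{sec:7}

Under Assumption \ref{as:R}, a global cost admits vanishing regret exactly when it shares its optimal static allocations with a monotone norm (Theorem \ref{th:2}). Randomization, knowledge of the horizon and lookahead do not enlarge this class. Convexity of the cost is neither sufficient (Corollary \ref{co:smooth}) nor necessary (Proposition \ref{pr:example}). For increasing costs and arbitrary ranges of losses, only transforms of monotone norms remain (Theorem \ref{th:1}). For every other cost satisfying the assumption, on a range where the criterion fails, a relaxed benchmark such as those of \cite{MPS14} and \cite{BS15} is unavoidable.

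Our characterization does not cover costs that are constant on part of a ray, such as penalties that start only above a capacity. We have also not tried to optimize the bound \eqref{eq:rate} for particular costs, or to compute the fixed point of Lemma \ref{lm:step} efficiently.

\end{document}
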